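\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{A reciprocal barrier for the dynamical $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jagannath and Perkowski proved global well-posedness of the periodic $\Phi^4_3$ equation by transforming it into a cubic heat equation with distributional coefficients. We show that such an equation has a supersolution of the form $1/(c\sqrt t+h)$, where $h$ is supplied by the local theory. The a priori bound then follows from the chain rule and a comparison at one point, and it is independent of the initial condition. We also shorten the construction of the transform. The only results we quote are textbook estimates in H\"older--Besov spaces and the convergence of the usual stochastic trees.
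\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof that the $\Phi^4_3$ equation
\begin{equation}\label{eq:formal}
(\partial_t-\Delta+1)\phi=-\phi^3+\xi\qquad\text{on }\R_+\times\bT^3,
\end{equation}
driven by a space-time white noise $\xi$, is well-posed for all times. The equation is the Langevin dynamics of the Euclidean $\Phi^4_3$ field \cite{PW81}. Its solutions are distributions, so the cube has to be renormalized.

Local solutions were constructed by Hairer \cite{Hai14} with regularity structures, and by Catellier and Chouk \cite{CC18} with the paracontrolled calculus of \cite{GIP15}. Mourrat and Weber \cite{MW17} excluded blow-up by energy estimates, and proofs based on the maximum principle followed in \cite{GH19,MoW20}. Jagannath and Perkowski \cite{JP21} then used an exponential transform, in the spirit of \cite{HL15}, to reduce \eqref{eq:formal} to an equation of the form
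\begin{equation}\label{eq:u}
(\partial_t-\Delta)u=B\cdot\nabla u-mu^3+Z_2u^2+Z_1u+Z_0 .
\end{equation}
Here $m$ is a positive function, $B$ has regularity just below $0$, and the $Z_i$ have regularity just below $-1/2$. Picard iteration solves \eqref{eq:u} locally. The obstacle to a global bound is that $Z_2u^2$ has no pointwise values that could be compared with $mu^3$.

In \cite{JP21} this is overcome, following \cite{GH19}, by splitting $u$ with paraproducts at a frequency that depends on $\norm u_\infty$, and closing a system of Schauder and interpolation inequalities for the two parts. Later work on \eqref{eq:u} uses $L^p$ energy estimates \cite{BDFT23} or the method of Moinat and Weber \cite{Bai23}. Chevyrev and Gubinelli \cite{CG25} have a general argument which rescales a large solution and applies a localized stability estimate for small noise. For $\Phi^4_3$ they prove that estimate with regularity structures. Each of these proofs has to estimate the rough terms along the unknown solution.

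Our bound on $\norm{u}_\infty$ needs no such estimate. The substitution $u=1/\psi$, classical for Riccati equations, turns $Z_2u^2+Z_1u+Z_0$ into $-(Z_2+Z_1\psi+Z_0\psi^2)$. Large $u$ means small $\psi$, so the rough terms can be cancelled exactly by solving an auxiliary equation \emph{with initial condition zero}. This yields a supersolution that starts at $+\infty$ and lives for a time that depends only on the coefficients. Reciprocal barriers are familiar when the forcing is bounded, see for instance \cite{MoW20}, and constant barriers were used for a singular SPDE in \cite{CFG17}. We are not aware of an earlier use of the inversion to absorb distributional coefficients.

Section~\ref{sec:local} derives \eqref{eq:u} and solves it locally. Section~\ref{sec:global} constructs the barrier and deduces Theorems~2.1 and~3.1 of \cite{JP21}, together with the convergence of the renormalized solutions of \eqref{eq:formal}. Section~\ref{sec:ext} comments on the scope of the method. The coefficients of \eqref{eq:u} are constructed in the appendix. For that step \cite{JP21} quotes four results of paracontrolled calculus and needs an additional stochastic tree. We modify the transform so that the standard trees and one directly proved lemma suffice.

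\medskip
\noindent\textit{Notation:} Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks on $\bT^3$, and let $\cC^\beta$ be the space with norm $\norm f_\beta=\sup_j2^{j\beta}\norm{\Delta_jf}_\infty$. We write $C_T\cC^\beta=C([0,T],\cC^\beta)$. For $\theta\in(0,1)$, $\cH^\theta$ is the space of functions on $[0,T]\times\bT^3$ that are $\theta$-H\"older for the distance $|t-s|^{1/2}+|x-y|$. An exponent $\beta-$ means ``for every exponent less than $\beta$''. \emph{Smooth} means belonging to $C([0,T],C^\infty(\bT^3))$. Finally, $P_t=e^{t\Delta}$, and
\[
fg=f\prec g+f\odot g+g\prec f,\qquad f\prec g=\sum_j\Delta_{\le j-2}f\,\Delta_jg,\qquad f\odot g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg .
\]

\section{Local Solutions}\label{sec:local}

Let $\cL=\partial_t-\Delta+1$, let $\xi_\delta$ be a mollification of $\xi$, and let $Z_\delta$ be the stationary solution of $\cL Z_\delta=\xi_\delta$. The problem is to pass to the limit $\delta\to0$, on an arbitrary interval $[0,T]$, in
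\begin{equation}\label{eq:phi}
\cL\phi_\delta=-\phi_\delta^3+3(a_\delta-b_\delta)\phi_\delta+\xi_\delta,\qquad\phi_\delta(0)=Z_\delta(0)+\phi_0^\sharp .
\end{equation}
We allow any continuous $\phi_0^\sharp$. Dropping the index $\delta$, let $W$ and $V$ be the stationary solutions of
\begin{equation}\label{eq:trees}
\cL W=Q:=Z^2-a,\qquad\cL V=Z^3-3aZ,
\end{equation}
and let $\cT$ be the tuple of trees in Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$Z$&$Q$&$W$&$V$&$V\odot Z$&$W\odot Q-\frac b3$&$V\odot Q-bZ$\\ \hline
$C_T\cC^{-\frac12-}$&$C_T\cC^{-1-}$&$C_T\cC^{1-}$&$\cH^{\frac12-}$&$C_T\cC^{0-}$&$C_T\cC^{0-}$&$C_T\cC^{-\frac12-}$\\ \hline
\end{tabular}
\medskip
\caption{The trees and the spaces in which they converge.}\label{tab}
\end{table}

As in \cite{JP21}, the probabilistic input is quoted: \emph{there are deterministic constants $a_\delta,b_\delta$ such that, for every $T$, the tuple $\cT_\delta$ converges in probability in the spaces of Table~\ref{tab}, and the limit does not depend on the mollification.} See \cite{CC18}, and \cite{MWX17} and \cite[Section~3]{GH19} for the stationary versions. (In \cite{JP21}, $W$ and $V$ start from zero. We take them stationary because otherwise $W\odot Q-b/3$ diverges at $t=0$. This choice does not affect \eqref{eq:phi}.)

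The rest of the argument is deterministic. By a \emph{smooth tuple} we mean the tuple $\cT$ built from any real $a,b$ and any smooth $Z,W,V$ satisfying \eqref{eq:trees}. In terms of $v=\phi-Z$ and $\cA=\cL+3(Q+b)$, equation \eqref{eq:phi} reads
\begin{equation}\label{eq:v}
\cA v=-\cL V-3bZ-3Zv^2-v^3,\qquad v(0)=\phi_0^\sharp .
\end{equation}
For a smooth tuple this is an ordinary semilinear heat equation, with at most one classical solution. Given functions $\rho>0$ and $X$, put
\[
v=\rho u-X,\qquad R_1=\cA\rho,\qquad R_0=\cA X-\cL V-3bZ .
\]
Since $\cA(\rho u)=\rho(\partial_t-\Delta)u-2\nabla\rho\cdot\nabla u+R_1u$, equation \eqref{eq:v} is equivalent to \eqref{eq:u} with $u(0)=(\phi_0^\sharp+X(0))/\rho(0)$ and
\begin{equation}\label{eq:coeff}
\begin{gathered}
B=2\nabla\log\rho,\qquad m=\rho^2,\qquad Z_2=3\rho(X-Z),\\
Z_1=6ZX-3X^2-\frac{R_1}\rho,\qquad Z_0=\frac{R_0-3ZX^2+X^3}\rho .
\end{gathered}
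\end{equation}
The transform of \cite{JP21} has this form, with $\rho=e^{-3W}$. We use a different choice, which is described in the appendix and has the following properties.

\begin{prop}\label{prop:transform}
Along any sequence of smooth tuples that converges in the spaces of Table~\ref{tab}, one can choose $\rho,X\in C^1([0,T],C^\infty(\bT^3))$ such that $\rho\ge1/2$, $\rho$ converges in $C_T\cC^{1-}$, $X$ converges in $C_T\cC^{1/2-}$, and $R_0$, $R_1$, $ZX$, $ZX^2$ converge in $C_T\cC^{-1/2-}$.
\end{prop}

We now study \eqref{eq:u} with general coefficients. Fix $\epsilon\in(0,1/2)$ and $0<\kappa<\min\{\epsilon,1/2-\epsilon\}$, and set $\gamma=3/2-\epsilon$ and $\alpha=1/2+\kappa$. Then
\begin{equation}\label{eq:exponents}
0<\kappa\le\alpha<1,\qquad1+\kappa<\gamma<2-\alpha .
\end{equation}
Throughout, $\bZ=(B,m,Z_0,Z_1,Z_2)$ denotes coefficients with $B\in C_T\cC^{0-}$, $m$ continuous and $Z_i\in C_T\cC^{-1/2-}$. We measure them by
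\[
\norm\bZ_T=\norm B_{C_T\cC^{-\kappa}}+\norm m_\infty+\sum_{i=0}^2\norm{Z_i}_{C_T\cC^{-\alpha}} .
\]
We treat two classes of initial conditions at once, indexed by $\sigma\in\{0,\gamma/2\}$: these are $D^0=\cC^\gamma$ and $D^{\gamma/2}=C(\bT^3)$. Let $E^\sigma_T$ be the Banach space of $u\in C([0,T]\times\bT^3)\cap C((0,T],\cC^\gamma)$ with
\[
\norm u_{E_T^\sigma}=\sup_{0<t\le T}\big(\norm{u(t)}_\infty+(t\wedge1)^\sigma\norm{u(t)}_\gamma\big)<\infty .
\]
A \emph{solution} of \eqref{eq:u} is a mild solution in the larger of the two spaces, $E_T^{\gamma/2}$. The next theorem makes no assumption on the sign of $m$.

\begin{thm}\label{thm:local}
For all $K,M>0$ there are $\tau(K,M)\in(0,1]$ and $C(K,M)<\infty$ with the following property. If $T\le\tau(K,M)$, $\norm\bZ_T\le K$ and $\norm{u_0}_{D^\sigma}\le M$, then \eqref{eq:u} has a solution with $u(0)=u_0$ and $\norm u_{E^\sigma_T}\le C(K,M)$. On this set of data, the map $(\bZ,u_0)\mapsto u\in E^\sigma_T$ is Lipschitz with constant $C(K,M)$.

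On an interval of any length there is at most one solution with given data. If $\bZ$ is smooth, this solution is classical for $t>0$.
\end{thm}

The proof uses the following standard estimates, see \cite[Chapter~2]{BCD11} and \cite[Appendix~A]{GIP15}. The gradient maps $\cC^\beta$ to $\cC^{\beta-1}$, and
\begin{equation}\label{eq:product}
\norm{fg}_\beta\lesssim\norm f_{\beta'}\norm g_\beta\quad(\beta<0<\beta+\beta'),\qquad
\norm{fg}_\gamma\lesssim\norm f_\infty\norm g_\gamma+\norm f_\gamma\norm g_\infty .
\end{equation}
The operator $P_t$ is a contraction on each $\cC^\beta$, and for $0<t\le1$
\begin{equation}\label{eq:heat}
\norm{P_tf}_\infty+t^{1/2}\norm{\nabla P_tf}_\infty+t^{\gamma/2}\norm{P_tf}_\gamma\lesssim\min\big\{\norm f_\infty,\ t^{-\alpha/2}\norm f_{-\alpha}\big\}.
\end{equation}

\begin{proof}
Let $T\le1$, write $F(u)$ for the right hand side of \eqref{eq:u}, and set $[f]=\sup_{0<t\le T}t^\sigma\norm{f(t)}_{-\alpha}$. By \eqref{eq:product}, multiplication is bounded on $E^\sigma_T$, uniformly in $T$. Since $\gamma-1>\kappa$ and $\gamma>\alpha$, the same estimates give, for $u,\tilde u$ in the ball of radius $R\ge1$ of $E_T^\sigma$,
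\begin{equation}\label{eq:F}
[F(u)]\lesssim\norm\bZ_TR^3,\qquad[F(u)-F(\tilde u)]\lesssim\norm\bZ_TR^2\norm{u-\tilde u}_{E^\sigma_T}.
\end{equation}
Let $Jf(t)=\int_0^tP_{t-s}f(s)\,ds$ and $\eta=1-(\alpha+\gamma)/2>0$. By \eqref{eq:heat},
\begin{equation}\label{eq:J}
\norm{Jf(t)}_\infty+t^\sigma\norm{Jf(t)}_\gamma\lesssim[f]\int_0^t\Big((t-s)^{-\frac\alpha2}+t^\sigma(t-s)^{-\frac{\alpha+\gamma}2}\Big)s^{-\sigma}ds\lesssim t^\eta[f].
\end{equation}
Also $\norm{P_\cdot u_0}_{E^\sigma_T}\le R/2$ for some $R=R(M)\ge1$. So if $T^\eta KR^2$ is small enough, $u\mapsto P_\cdot u_0+JF(u)$ maps the ball of radius $R$ to itself and contracts distances by a factor $1/2$. This map is linear in $(\bZ,u_0)$, so the same bounds show that its fixed point is Lipschitz in the data.

Any two solutions lie in a common ball of $E_T^{\gamma/2}$, and time shifts do not increase their norms. If they have the same data, the contraction estimate shows that they agree on successive intervals of a fixed length. Finally, if $\bZ$ is smooth, then $F(u)\in C((0,T],\cC^{\gamma-1})$. Thus $u$ solves a heat equation with a continuous source that is H\"older in space, and it is $C^{1,2}$ for $t>0$.
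\end{proof}

For $\sigma=0$, \eqref{eq:J} shows that $u-P_\cdot u_0$ is continuous in $\cC^\gamma$ also at $t=0$. Hence $u\in C_T\cC^\gamma$ exactly when $P_\cdot u_0\in C_T\cC^\gamma$. This always holds under the common convention that $\cC^\gamma$ is the closure of $C^\infty$.

\section{Global Solutions: A Reciprocal Barrier}\label{sec:global}

Our main result is the following.

\begin{thm}\label{thm:global}
Let $T>0$ be arbitrary, and suppose that $\norm\bZ_T\le K$, $m\ge\mu>0$ and $\norm{u_0}_{D^\sigma}\le M$. Then \eqref{eq:u} has a unique solution on $[0,T]$ with $u(0)=u_0$, and $\norm u_{E^\sigma_T}$ is bounded in terms of $K,\mu,M$ alone. On this set of data, the map $(\bZ,u_0)\mapsto u\in E^\sigma_T$ is Lipschitz. Moreover, there is $\tau_*=\tau_*(K,\mu)>0$ such that
\begin{equation}\label{eq:cdfi}
\norm{u(t)}_\infty\le\frac2{\sqrt{\mu\,(t\wedge\tau_*)}},\qquad0<t\le T .
\end{equation}
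\end{thm}

Equation (2.5) of \cite{JP21} is the case $B=-6\nabla W$, $m=e^{-6W}$, with the mass term included in $Z_1$. Taking $\sigma=0$, we therefore obtain Theorems~2.1 and~3.1 of that paper: existence for all times, uniqueness, continuous dependence, and the uniform bound in $\cC^{3/2-\epsilon}$. For the original equation we get the following.

\begin{cor}\label{cor:phi}
For every $T>0$ and $\phi_0^\sharp\in C(\bT^3)$, the solutions $\phi_\delta$ of \eqref{eq:phi} exist on $[0,T]$ and converge in probability in $C_T\cC^{-1/2-}$. The limit is a continuous function of $\phi_0^\sharp$ and $\lim_{\delta\to0}\cT_\delta$. In particular it does not depend on the mollification.
\end{cor}

\subsection{The barrier}

\begin{lem}\label{lem:barrier}
There is $\tau_*(K,\mu)>0$ such that \eqref{eq:cdfi} holds for every solution of \eqref{eq:u} whose coefficients are smooth and satisfy $\norm\bZ_T\le K$ and $m\ge\mu$.
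\end{lem}

\begin{proof}
We may assume $T\le\tau_*$, since for $t>\tau_*$ we can restart the equation at time $t-\tau_*$. It suffices to bound $u$ from above, since $-u$ solves \eqref{eq:u} with the signs of $Z_0$ and $Z_2$ reversed. Write
\[
\cD=\partial_t-\Delta-B\cdot\nabla,\qquad\cE(w)=\cD w+mw^3-Z_2w^2-Z_1w-Z_0,
\]
so that $\cE(u)=0$. For any positive $\psi\in C^{1,2}$, the chain rule gives
\begin{equation}\label{eq:inversion}
\psi^3\,\cE(1/\psi)=m-2|\nabla\psi|^2-\psi\,\big(\cD\psi+Z_2+Z_1\psi+Z_0\psi^2\big).
\end{equation}
We take $\psi=\ell+h$, where $\ell(t)=\sqrt{\mu t}$ and
\begin{equation}\label{eq:h}
\cD h=-Z_2-Z_1(\ell+h)-Z_0(\ell+h)^2,\qquad h(0)=0 .
\end{equation}
The bracket in \eqref{eq:inversion} then equals $\ell'=\mu/(2\ell)$.

After expanding the square, \eqref{eq:h} is an equation of the form \eqref{eq:u} without cubic term. Its coefficients are smooth, and for $t\le1$ their norm is bounded in terms of $K$, because $\mu\le K$. If $\tau_*$ is small in terms of $K$, Theorem~\ref{thm:local} with $\sigma=0$ provides a solution $h$ on $[0,T]$, classical for $t>0$. By \eqref{eq:F} it has the form $h=Jf$ with $\sup_t\norm{f(t)}_{-\alpha}\lesssim_K1$. Integrating \eqref{eq:heat} gives
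\[
t^{-1/2}\norm{h(t)}_\infty+\norm{\nabla h(t)}_\infty\lesssim_Kt^{(1-\alpha)/2}.
\]
As $\alpha<1$, we can choose $\tau_*(K,\mu)$ so that the left hand side is at most $\sqrt\mu/3$. Then $\frac23\ell\le\psi\le\frac43\ell$ and $|\nabla\psi|^2\le\mu/9$, so that
\[
\psi^3\,\cE(1/\psi)\ge\mu-\tfrac29\mu-\tfrac23\mu>0\qquad\text{on }(0,T]\times\bT^3 .
\]

Since $u$ is bounded and $1/\psi\ge3/(4\ell)$, the difference $w=u-1/\psi$ is negative for small $t$. Suppose that it reaches zero, and consider a point where this happens for the first time. There $u=1/\psi$, $\partial_tw\ge0$, $\nabla w=0$ and $\Delta w\le0$. Hence
\[
0\le\cD w=\cE(u)-\cE(1/\psi)<0,
\]
which is impossible. Therefore $u<1/\psi\le3/(2\sqrt{\mu t})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

Assume first that $\bZ$ is smooth, and let $\tau_1=\tau(K,M)$. Use Theorem~\ref{thm:local} before time $\tau_1$ and Lemma~\ref{lem:barrier} afterwards. As long as the solution exists, we get
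\[
\norm{u(t)}_\infty\le M':=\max\Big\{C(K,M),\ \frac{2}{\sqrt{\mu(\tau_1\wedge\tau_*)}}\Big\}.
\]
So Theorem~\ref{thm:local} with $\sigma=\gamma/2$ can be restarted from any $u(s)$, always for the same length of time $\tau'=\tau_1\wedge\tau(K,M')$. The solutions restarted at multiples of $\tau'/2$ agree on overlaps, and they extend $u$ to $[0,T]$. For $t\ge\tau'$, restarting at $t-\tau'$ gives
\[
\norm{u(t)}_\gamma\le(\tau')^{-\gamma/2}\,C(K,M').
\]
Together with the local bound on $[0,\tau']$, this bounds $\norm u_{E^\sigma_T}$. Composing the local Lipschitz estimates over finitely many such intervals gives the Lipschitz estimate on $[0,T]$, with a constant that depends only on $K,\mu,M,T$.

For general $\bZ$, the smooth coefficients $P_{1/n}\bZ$ satisfy the hypotheses with the same $K$ and $\mu$. They converge to $\bZ$ in $\norm\cdot_T$, because $m$ is continuous and $B,Z_i$ are more regular than this norm requires. By the Lipschitz estimate, the corresponding solutions form a Cauchy sequence in $E^\sigma_T$. By \eqref{eq:F} and \eqref{eq:J} the limit solves \eqref{eq:u}, and it inherits all the estimates. Uniqueness is part of Theorem~\ref{thm:local}. \qed

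\subsection{Proof of Corollary~\ref{cor:phi}}

Take a convergent sequence of pairs $(\cT,\phi_0^\sharp)$, where the $\cT$ are smooth tuples, and choose $\rho,X$ by Proposition~\ref{prop:transform}. By \eqref{eq:product}, the coefficients \eqref{eq:coeff} converge in $\norm\cdot_T$. Moreover $m\ge1/4$, and $u(0)$ converges uniformly. By Theorem~\ref{thm:global}, the solutions $u$ exist on $[0,T]$ and converge uniformly. Hence
\[
\phi=Z-X+\rho u
\]
converges in $C_T\cC^{-1/2-}$. Each $\phi$ is determined by $(\cT,\phi_0^\sharp)$ through \eqref{eq:v}, whatever the choice of $\rho$ and $X$. Interlacing two sequences therefore shows that $\lim\phi$ depends only on $\lim(\cT,\phi_0^\sharp)$. Thus $(\cT,\phi_0^\sharp)\mapsto\phi$ extends continuously to all $\cT$ in the closure of the smooth tuples. Now apply the continuous mapping theorem to $\cT_\delta$. \qed

\section{Possible extensions}\label{sec:ext}

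\begin{itemize}
\item \textbf{Rougher coefficients:} The proofs of Theorems~\ref{thm:local} and~\ref{thm:global} use the exponents only through \eqref{eq:exponents}, and they do not use the dimension. They therefore apply on $\bT^d$ to $B\in C_T\cC^{-\kappa}$ and $Z_i\in C_T\cC^{-\alpha}$ whenever $0<\kappa\le\alpha$ and $\alpha+\kappa<1$. For the approximation step one enlarges both exponents slightly.

\item \textbf{Moments:} The constants in \cite{JP21} involve exponentials of $W$, which obstruct moment bounds. Our $\rho$ takes values in $[1/2,3/2]$, so tracking the constants should give a bound on $1/\tau_*$ that is polynomial in the trees. We have not carried this out.

\item \textbf{Systems and infinite volume:} Lemma~\ref{lem:barrier} uses that $u$ is scalar and that the torus is compact. As it stands it does not give the spatially localized bounds of \cite{MoW20,CG25}, nor the vector-valued case covered by \cite{CG25}.
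\end{itemize}

\appendix
\section{Construction of the transform}

We prove Proposition~\ref{prop:transform}. Both $\rho$ and $X$ will come from inverting one linear operator. It is built from a time-averaged paraproduct as in \cite{GIP15}, and it is made invertible by a frequency cutoff as in \cite{GUZ20}. For $N\ge1$ and continuous $g$ on $[0,T]\times\bT^3$, let
\[
\Pi g=\sum_{j\ge N}S_jg\,W_j,\qquad S_jg(t)=4^j\int_{t-4^{-j}}^t\Delta_{\le j-2}\,g(s\vee0)\,ds,
\]
where we abbreviate $W_j=\Delta_jW$ and $Q_j=\Delta_jQ$. The last three bounds of the next lemma are weak forms of the commutator estimates of \cite{GIP15} and of Bony's paralinearization \cite{Bon81}. In this form they have short direct proofs.

\begin{lem}\label{lem:Pi}
Let $0<\nu<1/6$ and $\theta=1/2-\nu$. Let $Z,W,Q$ be smooth with $\cL W=Q$, and put $\Lambda=\norm W_{C_T\cC^{1-\nu}}+\norm Q_{C_T\cC^{-1-\nu}}$. Then
\begin{align}
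\norm{\Pi g}_{\cH^{1-2\nu}}&\lesssim2^{-N\nu}\Lambda\norm g_\infty,\label{eq:A1}\\
\norm{\cL\Pi g-g\prec Q}_{C_T\cC^{-1/2-2\nu}}&\lesssim_N\Lambda\norm g_{\cH^\theta},\label{eq:A2}\\
\norm{(\Pi g)\odot Q-g\,(W\odot Q)}_\infty&\lesssim_N\Lambda^2\norm g_{\cH^\theta},\label{eq:A3}\\
\norm{(fg)\odot Z-f\,(g\odot Z)-g\,(f\odot Z)}_\infty&\lesssim\norm f_{\cH^\theta}\norm g_{\cH^\theta}\norm Z_{C_T\cC^{-1/2-\nu}}.\label{eq:A4}
\end{align}
\end{lem}

\begin{proof}
By homogeneity we may assume that $\Lambda$ and the norms on the right hand side equal one. Bernstein's inequality and $\partial_tW_j=Q_j+(\Delta-1)W_j$ give
\[
\norm{W_j}_\infty+2^{-j}\norm{\nabla W_j}_\infty+4^{-j}\big(\norm{Q_j}_\infty+\norm{\partial_tW_j}_\infty\big)\lesssim2^{-j(1-\nu)}.
\]
The operator $\Delta_{\le j-2}$ is convolution with a Schwartz kernel of integral one, rescaled to length $2^{-j}$. So $S_j$ is a mollifier at parabolic scale $2^{-j}$, and
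\begin{multline*}
\norm{S_jg-g}_\infty+\norm{\Delta_{\le j-2}g-g}_\infty+2^{-j}\norm{\nabla S_jg}_\infty\\
+4^{-j}\big(\norm{\Delta S_jg}_\infty+\norm{\partial_tS_jg}_\infty\big)\lesssim\min\big\{\norm g_\infty,\ 2^{-j\theta}\norm g_{\cH^\theta}\big\}.
\end{multline*}

If $\norm g_\infty=1$, these bounds show that $S_jg\,W_j$ is $O(2^{-j(1-\nu)})$, and that its increments over parabolic distance $r$ are $O(2^{-j(1-\nu)}\min\{1,2^jr\})$. Its norm in $\cH^{1-2\nu}$ is therefore $O(2^{-j\nu})$. Summing over $j\ge N$ gives \eqref{eq:A1}.

For \eqref{eq:A2}, the Leibniz rule gives
\[
\cL(S_jg\,W_j)-\Delta_{\le j-2}g\,Q_j=(S_jg-\Delta_{\le j-2}g)Q_j+W_j(\partial_t-\Delta)S_jg-2\nabla S_jg\cdot\nabla W_j .
\]
This function is $O(2^{j(1/2+2\nu)})$, and its spectrum lies in an annulus of size $2^j$. Hence the sum over $j\ge N$ is bounded in $\cC^{-1/2-2\nu}$. The finitely many terms of $g\prec Q$ with $j<N$ are bounded functions.

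For $k\ge0$, the block $\Delta_k$ is convolution on $\R^3$ with $\varphi_k=2^{3k}\varphi(2^k\cdot)$, where $\varphi$ is a Schwartz function of integral zero. By the spectral localization just used, there is $c\ge1$ such that for $k\ge N+c$
\[
(\Delta_k\Pi g-gW_k)(t,x)=\sum_{|j-k|\le c}\int\varphi_k(x-y)\big(S_jg(t,y)-g(t,x)\big)W_j(t,y)\,dy .
\]
The middle factor is $O(2^{-j\theta}+|x-y|^\theta)$, so the whole expression is $O(2^{-k(3/2-2\nu)})$. By \eqref{eq:A1}, this bound also holds for $k<N+c$, with a constant depending on $N$. Multiply by $Q_l$ and sum over $|k-l|\le1$. Since $\sum_k2^{-k(1/2-3\nu)}<\infty$, we obtain \eqref{eq:A3}.

Finally, at each fixed time and for $k\ge0$,
\[
\big(\Delta_k(fg)-f\Delta_kg-g\Delta_kf\big)(x)=\int\varphi_k(x-y)\big(f(y)-f(x)\big)\big(g(y)-g(x)\big)dy=O(2^{-2k\theta}).
\]
For $k=-1$ the left hand side is bounded. Multiplying by $\Delta_lZ$ and summing over $|k-l|\le1$ leads to the same convergent series, and proves \eqref{eq:A4}.
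\end{proof}

Besides \eqref{eq:product}, we will use Bony's estimates \cite[Section~2.8]{BCD11}:
\begin{gather*}
\norm{f\prec g}_\beta\lesssim\norm f_\infty\norm g_\beta,\qquad
\norm{f\prec g}_{\beta+\beta'}\lesssim\norm f_{\beta'}\norm g_\beta\quad(\beta'<0),\\
\norm{f\odot g}_{\beta+\beta'}\lesssim\norm f_{\beta'}\norm g_\beta\quad(\beta+\beta'>0).
\end{gather*}

\begin{proof}[Proof of Proposition~\ref{prop:transform}]
The expressions estimated in Lemma~\ref{lem:Pi} are multilinear in $f$, $g$, $Z$ and the pair $(W,Q)$, where in \eqref{eq:A3} the explicit factor $Q$ counts as a separate argument (the proof uses only its norm). They therefore converge whenever their arguments do. We can take $\nu$ arbitrarily small.

By \eqref{eq:A1} we can fix $N$ so that, along the whole sequence, $3\Pi$ has norm at most $1/3$ on $C([0,T]\times\bT^3)$. Define, by the Neumann series,
\[
\rho=(1+3\Pi)^{-1}1,\qquad X=(1+3\Pi)^{-1}V .
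\]
Then $\norm{\rho-1}_\infty\le1/2$. Let $(f,g)$ be either $(1,\rho)$ or $(V,X)$, so that
\[
g=f-3\Pi g .
\]
For a smooth tuple, $W_j$ and $\partial_tW_j$ decay faster than any power of $2^{-j}$. Hence $\Pi g$, and with it $g$, belongs to $C^1([0,T],C^\infty(\bT^3))$. By \eqref{eq:A1} the operators $\Pi$ converge in norm, so $g$ converges uniformly. By \eqref{eq:A1} again, $g-f$ converges in $\cH^{1-}$. Thus $\rho$ converges in $\cH^{1-}\subset C_T\cC^{1-}$, and $X$ converges in $\cH^{1/2-}\subset C_T\cC^{1/2-}$.

Now expand $Qg=g\prec Q+Q\prec g+g\odot Q$, and insert $g=f-3\Pi g$ into $\cL g$ and $g\odot Q$. This gives
\[
\cA g=\cL f+3f\odot Q+G(g),
\]
where
\[
G(g)=3Q\prec g-3\big(\cL\Pi g-g\prec Q\big)-9\big((\Pi g)\odot Q-g\,(W\odot Q)\big)-9g\big(W\odot Q-\tfrac b3\big).
\]
The four terms of $G(g)$ converge in $C_T\cC^{-1/2-}$, by Bony's estimates, \eqref{eq:A2}, \eqref{eq:A3} and \eqref{eq:product} respectively. Consequently so do
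\[
R_1=1+3\,(1\odot Q)+G(\rho)\qquad\text{and}\qquad R_0=3\,(V\odot Q-bZ)+G(X).
\]

It remains to consider $ZX$ and $ZX^2$. Their paraproduct parts converge in $C_T\cC^{-1/2-}$. The resonant product $X\odot Z=V\odot Z+(X-V)\odot Z$ converges in $C_T\cC^{0-}$, because $X-V$ converges in $C_T\cC^{1-}$. By \eqref{eq:product}, so does $2X(X\odot Z)$. Finally, $X^2\odot Z-2X(X\odot Z)$ converges uniformly by \eqref{eq:A4}.
\end{proof}

\end{document}
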